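\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R^n}
\newcommand{\Cm}{\mathbb C^m}
\newcommand{\D}{\mathscr D}
\newcommand{\T}{\mathscr T}
\newcommand{\PP}{\mathscr P}
\newcommand{\one}{\mathbf 1}
\newcommand{\HW}{H^p_{W,N}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\du}{d^{\mathrm{upper}}_{p,\infty}(W)}

\begin{document}

\title{\bf\Large Necessary and Sufficient Conditions for Atomic
Characterizations of Matrix-Weighted Hardy Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42B30;
Secondary 42B25, 42B35, 46E40.\endgraf
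{\it Key words and phrases.} Hardy space, matrix weight, atom, doubling
weight, Carleson embedding.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small{\bf Abstract}\quad
Let $p\in(0,1]$. We determine all matrix weights $W$, exponents
$q\in[1,\infty]$, and orders $s$ for which the grand maximal Hardy space of
$W$ is characterized by $(p,q,s)_W$-atoms. Nothing is assumed about $W$ in
advance. For finite $q$, the characterization holds if and only if
$W\in A_{p,\infty}$ and $q$ and $s$ lie in explicit ranges. Thus the best known
sufficient condition on the weight is also necessary. For $q=\infty$, it holds
if and only if the doubling index of $W$ is less than $(n+s+1)p$ and $W$
satisfies a sparseness condition on its Schur complements. The resulting class
of weights is strictly larger than $A_{p,\infty}$ but, unlike in the scalar
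case, does not contain all doubling weights. As an application, we obtain the
finite atomic characterization for $q<\infty$, answering a question of Bu,
Chen, Yang, and Yuan.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Matrix weights go back to the prediction theory of Wiener and Masani
\cite{WM}. Their Muckenhoupt classes $A_p$ were found by Treil and Volberg
\cite{TV}, Nazarov and Treil \cite{NT}, and Volberg \cite{V}, and were extended
to $p\in(0,1]$ by Frazier and Roudenko \cite{FR}. Volberg also introduced the
larger classes $A_{p,\infty}$, which are the matrix counterparts of $A_\infty$
and are studied in detail in \cite{BHYY}.

Matrix-weighted Hardy spaces were introduced by Bu, Chen, Yang, and Yuan
\cite{BCYY}. For $p\in(0,1]$ and $W\in A_p$, they proved an atomic
characterization \cite[Theorem 3.5]{BCYY}, which Chen, Yang, and Yuan
\cite{CYY} used to identify the dual space. They also asked whether
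$A_{p,\infty}$ suffices. Chen, Yang, Yuan, and Zeng \cite{CYYZ} proved that it
does, even for variable exponents, by means of convex body valued maximal
functions. As far as we know, this is the weakest hypothesis under which the
characterization was known for matrix weights. For scalar weights, however,
the theory of Str\"omberg and Torchinsky \cite{ST} needs only the doubling
condition. This raises the \emph{question} of exactly which matrix weights
admit an atomic characterization.

In this article, we answer this question for all $p\in(0,1]$ and all
$(p,q,s)_W$-atoms; see Theorem \ref{main}. When $q<\infty$, the answer is
$A_{p,\infty}$, and we find the exact ranges of $q$ and $s$. When $q=\infty$,
the answer is the class of doubling weights that satisfy the condition
$\Delta_p$ of Definition \ref{delta}. This class contains $A_{p,\infty}$ and
all diagonal doubling weights. Doubling alone is not enough: there is a smooth
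$2\times2$ weight, all of whose scalar sections are uniformly in $A_\infty$,
for which the characterization fails for every $q$ and $s$.

The new results are the necessity assertions and the sufficiency beyond
$A_{p,\infty}$. For sufficiency, we decompose one coordinate of the
distribution by a scalar method, lift each scalar atom along a vector of least
weighted size, subtract, and pass to the next coordinate. The scalar method
adapts those of Calder\'on \cite{Cal} and of Dekel, Kerkyacharian, Kyriazis,
and Petrushev \cite{DKKP}. For necessity, we test the decomposition on random
sums of bumps, and improve the resulting estimate, again one coordinate at a
time, to an embedding of Carleson type. Such embeddings are automatic for
scalar weights. Related matrix embeddings are known to fail in general; see
\cite{DPS,NPST}.

The article is organized as follows. Section \ref{s2} contains the main
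theorem, examples, and the estimates for single atoms. Section \ref{s3}
constructs the atomic decomposition. Section \ref{s4} proves necessity and
completes the proof of the main theorem. Section \ref{s5} gives the finite
atomic characterization.

We close with some notation. We fix $m,n\in\mathbb N$ and $p\in(0,1]$, and work
on $\R$. Cubes have edges parallel to the axes; $c_Q$ and $l(Q)$ are the center
and edge length of $Q$, and $\lambda Q$ is its concentric dilate. The family of
half-open dyadic cubes is $\D$, and $\D_k$ consists of those of edge length
$2^{-k}$. We write $\phi_t:=t^{-n}\phi(\cdot/t)$, $r'$ for the conjugate
exponent of $r\in[1,\infty]$, and $e_1,\dots,e_m$ for the standard basis of
$\Cm$. Constants implicit in $\lesssim$ and $\sim$ may depend on the weight and
the fixed parameters. They do not depend on the cubes, vectors, or
distributions involved unless we say so.

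\section{Atomic Characterization}\label{s2}

A \emph{matrix weight} is a locally integrable $m\times m$ matrix function $W$
that is positive definite almost everywhere. For $v\in\Cm$, put
\[
\rho_x(v):=|W^{1/p}(x)v|^p,\qquad \nu_Q(v):=\int_Q\rho_x(v)\,dx.
\]
Both are subadditive and $p$-homogeneous in $v$. Every cube has a positive
definite \emph{reducing operator} $A_Q$ such that, for all vectors $v$ and
matrices $B$,
\begin{equation}\label{red}
|A_Qv|^p\sim\frac{\nu_Q(v)}{|Q|},\qquad
\|A_QB\|^p\sim\fint_Q\|W^{1/p}(x)B\|^p\,dx,
\end{equation}
with constants depending only on $m$ and $p$; see \cite{FR,BHYY}. The following
space and atoms are those of \cite{BCYY}.

\begin{definition}
Let $N,s\in\mathbb Z_+$ and $q\in[1,\infty]$. Let $\mathcal S_N$ be the set of
Schwartz functions with
$\|\phi\|_{\mathcal S_N}:=\sup_{|\alpha|\le N+1}\sup_x
(1+|x|)^{N+n+1}|\partial^\alpha\phi(x)|\le1$.
For $f\in(\mathcal S')^m$, put
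\[
M_{W,N}f(x):=\sup_{\phi\in\mathcal S_N}\sup_{t>0}\sup_{|y-x|<t}
|W^{1/p}(x)\phi_t*f(y)|.
\]
The space $\HW$ is defined by $\|f\|_{\HW}:=\|M_{W,N}f\|_{L^p}<\infty$. We
write $M_N$ for this maximal operator when $m=1$ and $W\equiv1$.

A \emph{$(p,q,s)_W$-atom} is a function $a$ supported in a cube $Q$ that has
vanishing moments up to order $s$ and satisfies
$\|\nu_Q(a(\cdot))^{1/p}\|_{L^q(Q)}\le|Q|^{1/q}$.

We say that \emph{$\AC(q,s)$ holds} if $\HW$ is exactly the set of sums
$f=\sum_k\lambda_ka_k$, convergent in $(\mathcal S')^m$, of $(p,q,s)_W$-atoms
with $\sum_k|\lambda_k|^p<\infty$, and if
$\|f\|^p_{\HW}\sim\inf\sum_k|\lambda_k|^p$.
\end{definition}

Next we recall some conditions on weights. For $\lambda\ge1$, let
\[
D(Q,\lambda):=\exp\left(\fint_Q\log\left(\fint_{\lambda Q}
\|W^{1/p}(x)W^{-1/p}(y)\|^p\,dx\right)dy\right).
\]
Then $W\in A_{p,\infty}$ means that $\sup_QD(Q,1)<\infty$, and $\du$ is the
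infimum of all $d\ge0$ such that $D(Q,\lambda)\lesssim\lambda^d$. By
\cite[Proposition 3.7]{BHYY},
\begin{equation}\label{log}
W\in A_{p,\infty}\quad\Longleftrightarrow\quad
\sup_Q\fint_Q\log_+\|A_QW^{-1/p}(x)\|\,dx<\infty.
\end{equation}

The \emph{doubling index} $\beta_W$ is the infimum of all $\beta$ such that
\begin{equation}\label{dbl}
\nu_{\lambda Q}(v)\lesssim\lambda^\beta\nu_Q(v)
\quad\text{for all }Q,\ v,\text{ and }\lambda\ge1.
\end{equation}
Subdividing a cube shows that $\beta_W\in[n,\infty]$. We call $W$
\emph{doubling} if $\beta_W<\infty$. The \emph{reverse H\"older index} $r_W$
is the supremum of all $r\ge1$ such that
\begin{equation}\label{rh}
\left(\fint_Q\rho_x(v)^r\,dx\right)^{1/r}\lesssim\fint_Q\rho_x(v)\,dx
\quad\text{for all }Q\text{ and }v.
\end{equation}
By Gehring's lemma \cite{G}, \eqref{rh} holds for a given $r\in(1,\infty)$ if
and only if $r<r_W$.

Now let $E\subset\Cm$ be a subspace and $\xi$ a nonzero linear functional on
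$E$. For a bounded function $h\ge0$ with bounded support, put
\[
\sigma(h):=\inf_{v\in E,\ \xi(v)=1}\int h(x)\rho_x(v)\,dx,\qquad
w(x):=\inf_{v\in E,\ \xi(v)=1}\rho_x(v).
\]
Write $\sigma(Q):=\sigma(\one_Q)$, and let $\mu_Q$ be a vector attaining this
infimum. Then $|\xi(v)|^p\sigma(Q)\le\nu_Q(v)$ for $v\in E$. Testing with
$\mu_Q$ shows that $\sum_k\sigma(Q_k)\le\sigma(Q)$ for disjoint cubes
$Q_k\subset Q$.

Let $\xi_i(v)$ be the $i$th coordinate of $v$, and let
$E_i:=\{v:\xi_1(v)=\dots=\xi_{i-1}(v)=0\}$, so that $E_1=\Cm$ and
$E_{m+1}=\{0\}$. The objects attached to $(E_i,\xi_i)$ are denoted by
$\sigma_i$, $w_i$, and $\mu_{i,Q}$. The numbers $w_i(x)^{2/p}$ are the
successive Schur complements of $W^{2/p}(x)$.

\begin{definition}\label{delta}
The pair $(E,\xi)$ is \emph{sparse} if there are a constant $C_0$ and
measurable functions $h_R\ge0$, $R\in\D$, such that $h_R=0$ outside $R$,
$\sum_Rh_R\le1$, and
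\begin{equation}\label{sparse}
\sigma(Q)\le C_0\Bigg[\int_Qw(x)\,dx+\sum_{R\in\D,\ R\subset Q}\sigma(h_R)\Bigg]
\quad\text{for all }Q\in\D.
\end{equation}
We write $W\in\Delta_p$ if $(E_i,\xi_i)$ is sparse for $i=1,\dots,m$.
\end{definition}

If $\dim E=1$, then $\sigma(Q)=\int_Qw$, so \eqref{sparse} holds with $C_0=1$
and $h_R=0$. Our main result is as follows.

\begin{theorem}\label{main}
Let $p\in(0,1]$, let $s,N\in\mathbb Z_+$ with $N\ge s$, and let $W$ be any
matrix weight.
\begin{enumerate}
\item[\rm(i)] For $q\in[1,\infty)$, $\AC(q,s)$ holds if and only if
$W\in A_{p,\infty}$, $q>p\,r_W'$, and
\begin{equation}\label{s}
s\ge\left\lfloor n\left(\frac1p-1\right)+\frac{\du}p\right\rfloor.
\end{equation}
\item[\rm(ii)] $\AC(\infty,s)$ holds if and only if $\beta_W<(n+s+1)p$ and
$W\in\Delta_p$.
\item[\rm(iii)] If $r_W>1$, then $\AC(\infty,s)$ holds if and only if
$W\in A_{p,\infty}$ and \eqref{s} holds.
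\end{enumerate}
In each case, when the characterization holds, the atomic series also converge
in $\HW$, and this space is independent of $N\ge s$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item[(i)] That $A_{p,\infty}$ is sufficient for suitable $q$, $s$, and $N$ is
due to \cite{CYYZ}, and for $A_p$ to \cite{BCYY}. Our proof does not use these
results.

\item[(ii)] If $W=\operatorname{diag}(u_1,\dots,u_m)$, then $w_i=u_i$ and
$\sigma_i(Q)=\int_Qu_i$. Hence $W\in\Delta_p$, and $\AC(\infty,s)$ holds for
large $s$ whenever all $u_i$ are doubling. There are doubling weights outside
$A_\infty$ \cite{FM}, so this class is strictly larger than $A_{p,\infty}$.

\item[(iii)] Let $m=2$, and define $W$ by
\[
|W^{1/p}(x)v|^2=|v_1|^2+|v_2-x_1v_1|^2.
\]
All quasi-norms on the affine functions are equivalent. By scaling,
$r_W=\infty$ and $\beta_W\le n+p$. Hence, by Proposition \ref{atoms} below, the
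atoms are uniformly bounded in $\HW$ when $q>p$ and $s$ is large. However,
$w_1\equiv1$ while $\sigma_1(Q)\sim|Q|[1+l(Q)]^p$. By Lemma \ref{ainf} below,
$W\notin A_{p,\infty}$. Thus $\AC(q,s)$ fails for all $q$ and $s$. Adding an
identity block gives an example for every $m\ge2$.
\end{enumerate}
\end{remark}

From now on, $N\ge s$ and
\[
\gamma:=(n+s+1)p.
\]

\begin{lemma}\label{ainf}
If $W\in A_{p,\infty}$, then $\sigma_i(Q)\lesssim\int_Qw_i$ for all $i$ and
$Q$, and hence $W\in\Delta_p$. Moreover, $\beta_W=n+\du$, so \eqref{s} is
equivalent to $\beta_W<\gamma$.
\end{lemma}

\begin{proof}
By \eqref{log} and Chebyshev's inequality, $\|A_QW^{-1/p}(x)\|\lesssim1$ on at
least half of $Q$. On this set $\rho_x(v)\gtrsim\nu_Q(v)/|Q|$ for every $v$,
so $w_i(x)\gtrsim\sigma_i(Q)/|Q|$. This proves the first assertion.

By \eqref{log} and \eqref{red}, both $\log_+\|A_QW^{-1/p}\|$ and
$\log_+\|W^{1/p}A_Q^{-1}\|$ have bounded averages on $Q$. Therefore
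\[
D(Q,\lambda)\sim\exp\fint_Q\log\|A_{\lambda Q}W^{-1/p}(y)\|^p\,dy
\sim\|A_{\lambda Q}A_Q^{-1}\|^p
\sim\lambda^{-n}\sup_{v\ne0}\frac{\nu_{\lambda Q}(v)}{\nu_Q(v)},
\]
which proves the second.
\end{proof}

We record three elementary facts. First, for $|x|<1$ we have
$\rho_x(\langle f,\phi\rangle)\le[\|\phi\|_{\mathcal S_N}M_{W,N}f(x)]^p$.
Integrating over the unit ball gives, for every matrix weight,
\begin{equation}\label{emb}
|\langle f,\phi\rangle|\lesssim\|\phi\|_{\mathcal S_N}\|f\|_{\HW}.
\end{equation}
Suppose that the atoms are uniformly bounded in $\HW$ and
$\sum|\lambda_k|^p<\infty$. By \eqref{emb}, $f=\sum\lambda_ka_k$ converges
unconditionally in $(\mathcal S')^m$. Since
$M_{W,N}f\le\sum|\lambda_k|M_{W,N}a_k$, it also converges in $\HW$, and
$\|f\|_{\HW}^p\lesssim\sum|\lambda_k|^p$.

Second, an atom $a$ on $Q$ can be written as
\begin{equation}\label{split}
a=\sum_{j=1}^mg_jv_j,\qquad v_j:=|Q|^{-1/p}A_Q^{-1}e_j,\qquad
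\nu_Q(v_j)\sim1,\qquad \|g_j\|_{L^q}\lesssim|Q|^{1/q},
\end{equation}
where the scalar functions $g_j$ are supported in $Q$ and have vanishing
moments up to order $s$.

Third, let $g$ be any scalar function with this support and these moments, and
with $\fint_Q|g|\le1$. Taylor's formula bounds $|\phi_t*g(y)|$ by a constant
times $[l(Q)/t]^{n+s+1}\sup_{z\in Q}(1+|y-z|/t)^{-N-n-1}$ for
$\phi\in\mathcal S_N$. Since $N\ge s$,
\begin{equation}\label{tail}
[M_Ng(x)]^p\lesssim\left[\frac{l(Q)}{|x-c_Q|}\right]^\gamma
\quad\text{for }x\notin2Q.
\end{equation}

\begin{proposition}\label{atoms}
The $(p,q,s)_W$-atoms are uniformly bounded in $\HW$ if and only if
$\beta_W<\gamma$ and, in the case $q<\infty$, also $q>p\,r_W'$.
\end{proposition}

\begin{proof}
Note that $\|gv\|_{\HW}^p=\int\rho_x(v)[M_Ng(x)]^p\,dx$ for scalar $g$.

Assume the conditions. By \eqref{split}, it suffices to consider $a=gv$ with
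$\nu_Q(v)\le1$ and $\|g\|_{L^q}\le|Q|^{1/q}$. By \eqref{tail} and \eqref{dbl},
the integral over the complement of $2Q$ is
$\lesssim\sum_k2^{-k\gamma}\nu_{2^kQ}(v)\lesssim1$. If $q=\infty$, the integral
over $2Q$ is $\lesssim\nu_{2Q}(v)\lesssim1$. If $q<\infty$, choose
$r\in(1,r_W)$ with $pr'<q$. The operator $M_N$ is dominated by the
Hardy--Littlewood maximal operator, so it is of weak type $(q,q)$. H\"older's
inequality, \eqref{rh}, and Kolmogorov's inequality bound the integral over
$2Q$ by a constant times
$\nu_{2Q}(v)(\fint_{2Q}(M_Ng)^{pr'})^{1/r'}\lesssim1$.

Conversely, assume that the atoms are uniformly bounded. Fix a smooth $\eta$
with integral $1$ supported in $(-\frac12,\frac12)^n$, and let
$g:=(\partial_1^{s+1}\eta)((\cdot-c_Q)/l(Q))$. Take $\phi\in C_c^\infty$ equal
to $z_1^{s+1}$ on the unit ball, and take $t=\sqrt n\,l(Q)+|x-c_Q|$.
Integration by parts gives $|\phi_t*g(c_Q)|\sim[l(Q)/t]^{n+s+1}$. Hence
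\[
\sum_{j\ge0}2^{-j\gamma}\nu_{2^jQ}(v)\lesssim\|gv\|_{\HW}^p\lesssim\nu_Q(v).
\]
Apply this to $2^kQ$. The finite sums
$\tau_k:=\sum_{j\ge k}2^{-j\gamma}\nu_{2^jQ}(v)$ then satisfy
$\tau_k\le C(\tau_k-\tau_{k+1})$. Thus
$2^{-k\gamma}\nu_{2^kQ}(v)\le C(1-1/C)^k\nu_Q(v)$, and $\beta_W<\gamma$.

Now let $q<\infty$ and $g\in L^q(Q)$. The polynomial of degree at most $s$
that has the same moments on $Q$ as $g$ is bounded there by $C\fint_Q|g|$.
Subtracting it, we obtain
\[
\int_Q\rho_x(v)[M_Ng(x)]^p\,dx
\lesssim\nu_Q(v)\left(\fint_Q|g|^q\right)^{p/q}.
\]
If $q>p$, then $M_Ng\gtrsim|g|$ and duality give \eqref{rh} with $r=(q/p)'$.
Thus $(q/p)'<r_W$, that is, $q>pr_W'$. If $q=p=1$, take
$g=\varepsilon^{-n}\one_{B(z,\varepsilon)}$ and let $\varepsilon\to0$. This
gives $\int_Q\rho_x(v)|x-z|^{-n}\,dx<\infty$ for every interior point $z$ of
$Q$, which is false at Lebesgue points with $\rho_z(v)>0$.
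\end{proof}

\section{Atomic Decomposition}\label{s3}

A distribution $f$ is \emph{$E$-valued} if $\langle f,\phi\rangle\in E$ for all
$\phi\in\mathcal S$. The following result removes one coordinate of $f$.

\begin{proposition}\label{step}
Let $\beta_W<\gamma$, and let $(E,\xi)$ be sparse with constant $C_0$. For every
$E$-valued $f\in\HW$, there are $E$-valued $(p,\infty,s)_W$-atoms $a_k$ and
numbers $\lambda_k$ such that
\[
\xi(f)=\xi\Big(\sum_k\lambda_ka_k\Big),\qquad
\sum_k|\lambda_k|^p\lesssim C_0\|f\|_{\HW}^p.
\]
The implicit constant is independent of $(E,\xi)$.
\end{proposition}

Fix $\varphi\in C_c^\infty(B(0,1))$ with integral $1$ whose moments of orders
$1,\dots,s$ vanish. For $k\in\mathbb Z$, put
\[
\varphi^k:=\varphi_{2^{-k}},\quad\psi^k:=\varphi^{k+1}-\varphi^k,\quad
\theta^k:=\varphi^{k+1}+\varphi^k,\quad\Phi^k:=\varphi^k*\varphi^k.
\]
Then $\psi^k$ has vanishing moments up to order $s$, and
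$\psi^k*\theta^k=\Phi^{k+1}-\Phi^k$. The next lemma is a form of the
telescoping argument in \cite{Cal,DKKP}.

\begin{lemma}\label{tele}
Let $F\in\mathcal S'$, and let $d\ge0$ be $1$-Lipschitz. Suppose that
$|\theta^k*F(y)|$, $|\Phi^k*F(y)|$, and $|\Phi^{k+1}*F(y)|$ are at most
$\lambda$ whenever $d(y)\le4\cdot2^{-k}$. Then, for all integers $k_0\le k_1$,
\[
\Bigg\|\sum_{k=k_0}^{k_1}\psi^k*
\big(\one_{\{d\le4\cdot2^{-k}\}}\,\theta^k*F\big)\Bigg\|_{L^\infty}
\lesssim\lambda.
\]
\end{lemma}

\begin{proof}
Fix $x$, and recall that $\psi^k$ is supported in $B(0,2^{-k})$. If
$d(x)\le3\cdot2^{-k}$, the $k$th term equals $(\Phi^{k+1}-\Phi^k)*F(x)$. These
$k$ form an interval, so their terms telescope to a sum of modulus at most
$2\lambda$. If $d(x)>5\cdot2^{-k}$, the term vanishes. At most one $k$ remains,
and its term is bounded by $\|\psi^0\|_{L^1}\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
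Fix $\beta\in(\beta_W,\gamma)$, and put $F:=\xi(f)$. For $P\in\D_k$, choose
$v_P$ maximizing $|\xi(v_P)|$ among the vectors $\theta^k*f(y)$,
$\Phi^k*f(y)$, and $\Phi^{k+1}*f(y)$ with $y\in\overline P$. Put
$t_P:=|\xi(v_P)|^p$. Then
\begin{equation}\label{vP}
\rho_x(v_P)\lesssim[M_{W,N}f(x)]^p\quad(x\in P),\qquad
t_P\sigma(P)\lesssim\|f\|_{\HW}^p.
\end{equation}

\emph{Step 1: stopping cubes.} Let $\omega(y,r)$ be the minimum of $\nu_Q(v)$
over unit vectors $v$, where $Q$ has center $y$ and edge length $r$. This is
positive and increasing in $r$. Doubling gives $\nu_{3Q}\ge(1+c)\nu_Q$ for
some $c>0$, so $\omega(y,r)\to\infty$ as $r\to\infty$. By \eqref{vP} and
doubling,
\begin{equation}\label{decay}
t_P\le\frac{C_{f,\xi}}{\omega(y,l(P))}\quad\text{whenever }y\in11P.
\end{equation}
Thus every dyadic cube with $t_P>2^j$ lies in a maximal such cube. Let $\PP_j$
be the family of these maximal cubes. By \eqref{sparse},
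\begin{align}\label{cost}
\sum_{j\in\mathbb Z}2^j\sum_{P\in\PP_j}\sigma(P)
&\le2C_0\Bigg[\int w(x)\sup_{P\ni x}t_P\,dx
+\sum_{R\in\D}\sigma(h_R)\sup_{P\supset R}t_P\Bigg]\\
&\lesssim C_0\|f\|_{\HW}^p.\notag
\end{align}
In the last step we used \eqref{vP}, $\sum h_R\le1$, and the inequalities
$w(x)t_P\le\rho_x(v_P)$ and $\sigma(h_R)t_P\le\int h_R\rho_x(v_P)\,dx$.

\emph{Step 2: scalar atoms.} Put
$d_P:=\operatorname{dist}(\cdot,\R\setminus11P)$ and
$d_j:=\sup_{P\in\PP_j}d_P$, with $\sup\emptyset=0$. By \eqref{decay}, $d_j$ is
finite, hence $1$-Lipschitz, and $d_j(y)\to0$ as $j\to\infty$. Also
$d_{j+1}\le d_j$. If $y\in R\in\D_k$ and $t_R>2^j$, then
$d_j(y)\ge5\cdot2^{-k}$. Consequently, Lemma \ref{tele} applies with
$\lambda=2^{j/p}$ to every $1$-Lipschitz function $d\ge d_j$.

Enumerate $\PP_j$ as $P_{j,1},P_{j,2},\dots$. Put $d_{j,0}:=d_{j+1}$ and
$d_{j,r}:=\max\{d_{j,r-1},d_{P_{j,r}}\}$, so that $\sup_rd_{j,r}=d_j$. Define
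\[
U_{j,r,k}:=\{d_{j,r-1}\le4\cdot2^{-k}<d_{j,r}\},\qquad
F_{j,r}^K:=\sum_{|k|\le K}\psi^k*\big(\one_{U_{j,r,k}}\,\theta^k*F\big).
\]
The function $F_{j,r}^K$ is the difference of the sums in Lemma \ref{tele} for
$d_{j,r-1}$ and $d_{j,r}$. Hence $|F_{j,r}^K|\lesssim2^{j/p}$. On $U_{j,r,k}$
we have $d_{P_{j,r}}>4\cdot2^{-k}$, so $F_{j,r}^K$ is supported in
$11P_{j,r}$. Its moments vanish up to order $s$. By doubling, there is a
constant $C$ such that
\[
a_{j,r}^K:=\lambda_{j,r}^{-1}F_{j,r}^K\,\mu_{P_{j,r}},\qquad
\lambda_{j,r}:=[C2^j\sigma(P_{j,r})]^{1/p},
\]
is an $E$-valued $(p,\infty,s)_W$-atom. By \eqref{cost}, these coefficients
satisfy the required bound.

\emph{Step 3: convergence.} Fix $k$. The sets $U_{j,r,k}$ are disjoint, and
they cover $\{\theta^k*F\ne0\}$. Indeed, at a point $y$ of this set,
$d_j(y)\ge5\cdot2^{-k}$ for very negative $j$, while $d_j(y)\to0$ as
$j\to\infty$. Since $\theta^k*F$ grows at most polynomially, dominated
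convergence gives
\begin{equation}\label{sumK}
\sum_{j,r}\lambda_{j,r}\xi(a_{j,r}^K)=\Phi^{K+1}*F-\Phi^{-K}*F
\quad\text{in }\mathcal S'.
\end{equation}
Doubling gives $\omega(y,2^K)\gtrsim(1+|y|)^{-\beta}\omega(0,2^K)$ for
$K\ge0$. Thus \eqref{decay} shows that $\Phi^{-K}*F\to0$ in $\mathcal S'$, and
the right-hand side of \eqref{sumK} tends to $F$.

By a diagonal argument, along a subsequence of $K$ every $a^K_{j,r}$ converges
weak-$*$ in $L^\infty$ to an $E$-valued atom $a_{j,r}$. By Proposition
\ref{atoms} and \eqref{emb}, $|\langle a_{j,r}^K,\phi\rangle|\le C_\phi$
uniformly in $j$, $r$, and $K$. Since $\sum\lambda_{j,r}<\infty$, we may pass
to the limit term by term in \eqref{sumK}.
\end{proof}

\section{Necessity of Conditions on Matrix Weights}\label{s4}

In this section, $\T$ denotes an arbitrary finite family of dyadic cubes, and
sums over cubes are restricted to $\T$ unless we say otherwise. Positive
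numbers $(t_Q)$ are \emph{lacunary} if $t_Q\ge2t_P$ whenever $Q\subsetneq P$.
For vectors $v=(v_Q)_{Q\in\T}$, put
\[
X(v):=\sum_Q\nu_Q(v_Q),\qquad Y(v):=\int\max_{Q\ni x}\rho_x(v_Q)\,dx,\qquad
\Sigma_i(v):=\sum_Q|\xi_i(v_Q)|^p\sigma_i(Q),
\]
with $\max\emptyset=0$. Both $X$ and $Y$ are subadditive, and $Y\le X$. We call
$v$ \emph{$i$-admissible} if all $v_Q$ lie in $E_i$ and $(|\xi_i(v_Q)|^p)$ is
lacunary. The main step is the following embedding.

\begin{proposition}\label{carl}
If $\AC(\infty,s)$ holds, then, for $i=1,\dots,m$,
\begin{equation}\label{C}
\Sigma_i(v)\lesssim Y(v)\quad\text{for every $\T$ and every $i$-admissible }v.
\end{equation}
\end{proposition}

\subsection{A Carleson Type Embedding}

We use the standard \emph{principal cubes} of positive numbers $(t_Q)$ on a
finite family. The maximal cubes of the family are principal. If $T$ is
principal, so are the maximal cubes $Q\subsetneq T$ with $t_Q\ge2t_T$. Let
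$\pi(Q)$ be the smallest principal cube containing $Q$. For a non-maximal
principal cube $T$, let $\widehat T$ be the next larger principal cube. Then
$t_Q<2t_{\pi(Q)}$, and $t$ is lacunary on the principal cubes.

\begin{lemma}\label{tree}
Fix a pair $(E,\xi)$. Let $\alpha_P\ge0$ for $P\in\T$, and let
$S_Q:=\sum_{P\supset Q}\alpha_P$.
\begin{enumerate}
\item[\rm(i)] If $t$ is lacunary on $\T'\subset\T$ and $t_Q\le S_Q$ there, then
$\sum_{Q\in\T'}t_Q\sigma(Q)\le2\sum_P\alpha_P\sigma(P)$.
\item[\rm(ii)] If $\PP$ is the family of principal cubes of $S$ on $\{S>0\}$,
then
\[
\sum_P\alpha_P\sigma(P)\le\sum_{P:\,\alpha_P>0}\alpha_P\nu_P(\mu_{\pi(P)})
\le2\sum_{T\in\PP}S_T\sigma(T).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $R\in\T'$, let $\delta_R\ge0$ be $\sigma(R)$ minus the sum of $\sigma$ over
the maximal cubes of $\T'$ strictly inside $R$. Then
$\sum_{R\subset P}\delta_R\le\sigma(P)$, with equality if $P\in\T'$. Hence
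\[
\sum_{Q\in\T'}t_Q\sigma(Q)=\sum_R\delta_R\sum_{Q\in\T',\,Q\supset R}t_Q
\le2\sum_R\delta_RS_R\le2\sum_P\alpha_P\sigma(P).
\]
For (ii), integrate $\sum_{\pi(P)=T}\alpha_P\one_P\le2S_T\one_T$ against
$\rho_x(\mu_T)\,dx$ and sum over $T$.
\end{proof}

Next we introduce a discrete atomic quasi-norm. For
$u=(u_Q)_{Q\in\T}\subset E$, let
\begin{equation}\label{Z}
Z_E(u):=\inf\sum_P\int_P\max_{Q\subset P}\rho_x(u_Q^P)\,dx,
\end{equation}
where the infimum is over all representations $u_Q=\sum_{P\supset Q}u_Q^P$
with $u_Q^P\in E$. We call the sum in \eqref{Z} the \emph{cost} of the
representation. The functional $Z_E$ is subadditive and $p$-homogeneous. It is
continuous because $Z_E\le X$.

\begin{lemma}\label{sub}
If all $u_Q$ lie in a subspace $E$, then $Z_E(u)\le13^mZ_{\Cm}(u)$.
\end{lemma}

\begin{proof}
It suffices to prove that $Z_{\ker\xi}(u)\le13Z_E(u)$ for every pair $(E,\xi)$
and every $u$ with values in $\ker\xi$. Take an $E$-valued representation of
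cost $\kappa$, and put $\alpha_P:=\max_Q|\xi(u_Q^P)|^p$. Then
$\sum\alpha_P\sigma(P)\le\kappa$. With the notation of Lemma \ref{tree}, its
part (i) gives $\sum_{T\in\PP}S_T\sigma(T)\le2\kappa$.

Since $\sum_{P\supset Q}\xi(u_Q^P)=0$, summation by parts gives
\[
u_Q=\sum_{P\supset Q}\big[u_Q^P-\xi(u_Q^P)\mu_{\pi(P)}\big]
+\sum_{T\supset Q}\Bigg[\sum_{P\supsetneq T}\xi(u_Q^P)\Bigg]
(\mu_{\widehat T}-\mu_T).
\]
Here $T$ runs over the non-maximal principal cubes, and the term containing
$\mu_{\pi(P)}$ is omitted if $\alpha_P=0$. All summands lie in $\ker\xi$.

By Lemma \ref{tree}(ii), the first sum has cost at most $5\kappa$. In the
second,
$|\sum_{P\supsetneq T}\xi(u_Q^P)|^p\le\sum_{P\supsetneq T}\alpha_P
\le2S_{\widehat T}$ and $\nu_T(\mu_T)\le\nu_T(\mu_{\widehat T})$. The cubes $T$
with a given $\widehat T$ are disjoint. So the second sum has cost at most
\[
4\sum_TS_{\widehat T}\nu_T(\mu_{\widehat T})
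\le4\sum_{T\in\PP}S_T\sigma(T)\le8\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{weak}
Assume $\AC(\infty,s)$. For every $\eta>0$, there is $C_\eta$ such that
$\Sigma_i(v)\le\eta X(v)+C_\eta Y(v)$ for every $\T$ and every $i$-admissible
$v$.
\end{lemma}

\begin{proof}
By Proposition \ref{atoms}, we can fix $\beta\in(\beta_W,\gamma)$. Fix a real
$\chi\in C_c^\infty((0,1)^n)$ with $\int\chi^2=1$ and vanishing moments up to
order $s$. Let $J\ge2$ be an integer; the implicit constants below do not
depend on $J$. For $Q\in\T$, put
\[
Q':=c_Q+2^{-J}l(Q)[0,1)^n,\qquad
\chi_Q:=\chi\left(\frac{\cdot-c_Q}{l(Q')}\right),
\]
so that $2Q'\subset Q$. With independent random signs $\varepsilon_Q$, let
$f:=\sum_Q\varepsilon_Q\chi_Qv_Q$.

\emph{Step 1: an upper bound for $f$.} Let $\phi\in\mathcal S_N$ and
$|y-x|<t$. If $l(Q')\le t$, then $|\phi_t*\chi_Q(y)|\lesssim[l(Q')/t]^n$. If
$l(Q')>t$, the H\"older continuity of $\chi$ gives
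\[
\left|\phi_t*\chi_Q(y)-\chi_Q(x)\int\phi\right|\lesssim[t/l(Q')]^{1/2}.
\]
These bounds are summable over the cubes containing $x$. For the other cubes
we use \eqref{tail} on $Q'$. It follows that
\begin{align*}
[M_{W,N}f(x)]^p\lesssim{}&\max_{Q\ni x}\rho_x(v_Q)
+\sup_{\tau>0}\rho_x\Bigg(\sum_{Q\ni x,\ l(Q)>\tau}
\varepsilon_Q\chi_Q(x)v_Q\Bigg)\\
&+\sum_{Q\not\ni x}\left[\frac{2^{-J}l(Q)}{|x-c_Q|}\right]^\gamma\rho_x(v_Q).
\end{align*}
By Jensen's inequality and Doob's $L^2$ maximal inequality, the first two
terms have expectation at most a constant times
\[
\Bigg[\sum_{Q\ni x}\rho_x(v_Q)^{2/p}\Bigg]^{p/2}
\le\Bigg[\sum_{Q\ni x}\rho_x(v_Q)\Bigg]^{p/2}
\Big[\max_{Q\ni x}\rho_x(v_Q)\Big]^{1-p/2}.
\]
Integrate, using H\"older's inequality here and \eqref{dbl} for the third
term. We obtain
\begin{equation}\label{up}
\mathbb E\|f\|_{\HW}^p\lesssim X(v)^{p/2}Y(v)^{1-p/2}+2^{-J\gamma}X(v).
\end{equation}

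\emph{Step 2: coefficients of atoms.} For a distribution $g$, let
$u_Q(g):=|Q'|^{-1}\langle g,\chi_Q\rangle$. We claim that
$Z_{\Cm}(u(a))\lesssim2^{J\beta}$ for every $(p,\infty,s)_W$-atom $a$. Let $I$
be its cube. By \eqref{split}, we may assume $a=gz$ with $g$ scalar,
$|g|\le1$, and $\nu_I(z)\le1$. Then $u_Q(a)=u_Q(g)z$. This vanishes unless $Q$
meets $I$, and
\[
|u_Q(g)|^p\lesssim\min\{1,[l(I)/l(Q')]^\gamma\}.
\]
The cubes of $\T$ that meet $I$ and satisfy $l(Q)\le l(I)$ lie in $3I$. Assign
each of them to the maximal such cube $P$ containing it. This costs
$\lesssim\nu_{3I}(z)\lesssim1$. Assign each larger cube to itself. Boundedly
many cubes of each such size meet $I$, so these cost
\[
\lesssim\sum_{k\ge0}2^{k\beta}\min\{1,2^{(J-k)\gamma}\}\lesssim2^{J\beta}.
\]
This proves the claim.

\emph{Step 3: a lower bound for $f$.} By $\AC(\infty,s)$, the claim, and the
continuity and subadditivity of $Z_{\Cm}$, we have
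$Z_{\Cm}(u(f))\lesssim2^{J\beta}\|f\|_{\HW}^p$. The vectors $u_Q(f)$ lie in
$E_i$. Hence Lemma \ref{sub} provides an $E_i$-valued representation with the
same bound on its cost. Putting $\alpha_P:=\max_Q|\xi_i(u_Q^P)|^p$, we get
\[
|\xi_i(u_Q(f))|^p\le\sum_{P\supset Q}\alpha_P,\qquad
\sum_P\alpha_P\sigma_i(P)\lesssim2^{J\beta}\|f\|_{\HW}^p.
\]
Now $\xi_i(u_Q(f))$ is $\varepsilon_Q\xi_i(v_Q)$ plus a term independent of
$\varepsilon_Q$. Therefore
$\mathbb E|\xi_i(u_Q(f))|^p\ge\frac12|\xi_i(v_Q)|^p$. Apply Lemma
\ref{tree}(i) to the numbers $2\mathbb E\alpha_P$, and use \eqref{up}. This
gives
\[
\Sigma_i(v)\lesssim2^{J\beta}X(v)^{p/2}Y(v)^{1-p/2}+2^{-J(\gamma-\beta)}X(v).
\]
Choose $J$ large and apply Young's inequality.
\end{proof}

The term $\eta X(v)$ cannot be absorbed directly, since $X(v)$ may be much
larger than $\Sigma_i(v)$. We first modify the later coordinates of $v$.

\begin{proof}[Proof of Proposition \ref{carl}]
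We use downward induction on $i$. Assume \eqref{C} for all indices larger than
$i$, and let $v$ be $i$-admissible. We claim that, for each
$k=i+1,\dots,m+1$, there are $E_i$-valued families $b$ and $c$, with the same
$i$th coordinates as $v$, such that
\begin{equation}\label{bc}
Y(b)\lesssim Y(v),\qquad X(c)\lesssim\Sigma_i(v),\qquad
z_Q:=c_Q-b_Q\in E_k.
\end{equation}
For $k=i+1$, take $b=v$ and $c_Q=\xi_i(v_Q)\mu_{i,Q}$.

Suppose that \eqref{bc} holds for some $k\le m$. Let $C_k$ be the constant in
\eqref{C} for the index $k$. Put $t_Q:=|\xi_k(z_Q)|^p$ and
\[
\mathscr B:=\{Q\in\T:\ t_Q\sigma_k(Q)>2C_k\nu_Q(c_Q)\}.
\]
Let $\PP$ be the principal cubes of $t$ on $\mathscr B$. The restriction of $z$
to $\PP$ is $k$-admissible. Thus $\Gamma:=\sum_{T\in\PP}t_T\sigma_k(T)$
satisfies
\[
\Gamma\le C_k\Bigg[Y(b)+\sum_{T\in\PP}\nu_T(c_T)\Bigg]
\le C_kY(b)+\frac12\Gamma,
\]
so $\Gamma\le2C_kY(b)$. Now make the following changes.
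\begin{itemize}
\item For $Q\notin\mathscr B$, replace $c_Q$ by $c_Q-\xi_k(z_Q)\mu_{k,Q}$. This
multiplies $X(c)$ by at most $1+2C_k$.
\item For $Q\in\mathscr B$, replace $b_Q$ by $b_Q+\xi_k(z_Q)\mu_{k,\pi(Q)}$.
Since $t_Q<2t_{\pi(Q)}$, this increases $Y(b)$ by at most
$\int\sum_{T\in\PP}2t_T\rho_x(\mu_{k,T})\one_T(x)\,dx=2\Gamma$.
\end{itemize}
The $i$th coordinates are unchanged, and the new differences lie in $E_{k+1}$.
This proves the claim.

For $k=m+1$, we have $b=c$. Lemma \ref{weak} applied to $b$ now gives
\[
\Sigma_i(v)=\Sigma_i(b)\le C\eta\,\Sigma_i(v)+CC_\eta Y(v),
\]
with $C$ independent of $\eta$. Take $\eta=1/(2C)$.
\end{proof}

\subsection{Relations Between the Embedding and the Classes
$\Delta_p$ and $A_{p,\infty}$}

Let $Q_k(x)$ be the cube of $\D_k$ containing $x$. The Lebesgue differentiation
theorem, applied to $\rho_\cdot(v)$ for a countable dense set of $v\in E_i$
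with $\xi_i(v)=1$, gives
\begin{equation}\label{leb}
\limsup_{k\to\infty}\frac{\sigma_i(Q_k(x))}{|Q_k(x)|}\le w_i(x)
\quad\text{for almost every }x.
\end{equation}
The next proof is a separation argument, in the spirit of the scalar
equivalence of Carleson and sparse coefficients \cite{Dor,Han}.

\begin{lemma}\label{toS}
If \eqref{C} holds for an index $i$, then $(E_i,\xi_i)$ is sparse.
\end{lemma}

\begin{proof}
Write $\sigma:=\sigma_i$ and $V:=\{v\in E_i:\xi_i(v)=1\}$.

\emph{Step 1: averaging in $V$.} Let $v^j\in V$ and $a_j\ge0$ be finitely many,
with $S:=\sum a_j>0$. We claim that some $\widetilde v\in V$ satisfies
\begin{equation}\label{avg}
S\rho_x(\widetilde v)\lesssim\sum_ja_j\rho_x(v^j)\quad\text{for all }x.
\end{equation}
For linear functionals $\zeta$ on $\Cm$, put
$\mathfrak n(\zeta):=(S^{-1}\sum a_j|\zeta(v^j)|^p)^{1/p}$. Its $p$th power is
subadditive. By Carath\'eodory's theorem, $\mathfrak n$ is therefore equivalent
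to a seminorm, with constants depending only on $m$ and $p$. Since
$\mathfrak n(\xi_i)=1$, the Hahn--Banach theorem gives $\widetilde v$ with
$\xi_i(\widetilde v)=1$ and
$|\zeta(\widetilde v)|\lesssim\mathfrak n(\zeta)$ for all $\zeta$. Taking
$\zeta=\xi_k$ with $k<i$ shows that $\widetilde v\in V$. Taking the rows of
$W^{1/p}(x)$ gives \eqref{avg}.

\emph{Step 2: finite families.} Let $\mathcal H$ be the set of all
$(h_R)_{R\in\T}$ with $h_R\ge0$, $h_R=0$ outside $R$, and $\sum h_R\le1$. It is
convex and weak-$*$ compact. We show that, for some $c>0$ independent of $\T$,
there is $h\in\mathcal H$ with
\begin{equation}\label{fin}
\sum_{R\subset Q}\sigma(h_R)\ge c\,\sigma(Q)\quad\text{for all }Q\in\T.
\end{equation}
This is the system of weak-$*$ closed linear constraints
$\sum_{R\subset Q}\int h_R\rho_x(v_R)\,dx\ge c\sigma(Q)$, indexed by $Q\in\T$
and $(v_R)\in V^{\T}$.

Suppose that the system has no solution. By compactness, some finite
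subsystem, indexed by $Q_j$ and $(v_R^j)$, has none. Separation in finite
dimensions gives $a_j\ge0$ such that
\[
c\sum_ja_j\sigma(Q_j)
>\sup_{h\in\mathcal H}\sum_ja_j\sum_{R\subset Q_j}\int h_R\rho_x(v_R^j)\,dx
=\int\max_{R\ni x}\sum_{j:\,Q_j\supset R}a_j\rho_x(v_R^j)\,dx.
\]
Put $\alpha_P:=\sum_{j:\,Q_j=P}a_j$, and let $S$ and $\PP$ be as in Lemma
\ref{tree}. For $T\in\PP$, Step 1 gives $\widetilde v_T\in V$ associated with
the vectors $v_T^j$ for which $Q_j\supset T$. The family
$(S_T^{1/p}\widetilde v_T)_{T\in\PP}$ is $i$-admissible. By \eqref{avg},
\eqref{C}, and Lemma \ref{tree}(ii), the last integral is
\[
\gtrsim Y\big((S_T^{1/p}\widetilde v_T)_{T\in\PP}\big)
\gtrsim\sum_{T\in\PP}S_T\sigma(T)\gtrsim\sum_ja_j\sigma(Q_j).
\]
This is a contradiction if $c$ is small.

\emph{Step 3: passage to $\D$.} Exhaust $\D$ by increasing finite families, and
let $h^K$ be the corresponding solutions of \eqref{fin}, extended by zero.
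Along a subsequence, every $h_R^K$ has a weak-$*$ limit $h_R$. These limits are
nonnegative, vanish outside $R$, and satisfy $\sum h_R\le1$.

Testing with $\mu_{i,P}$ shows that
$\sum_{R\subset P}\sigma(h_R^K)\le\sigma(P)$. Also, $\sigma$ is weak-$*$ upper
semicontinuous, being an infimum of continuous functionals. Thus, for $Q\in\D$
and $2^{-k}<l(Q)$, letting $K\to\infty$ in \eqref{fin} yields
\[
c\,\sigma(Q)\le\sum_{R\in\D,\ R\subset Q,\ l(R)>2^{-k}}\sigma(h_R)
+\int_Q\frac{\sigma(Q_k(x))}{|Q_k(x)|}\,dx.
\]
The integrand is bounded by the dyadic averages of $\rho_\cdot(e_i)$, which
converge in $L^1(Q)$. By \eqref{leb} and Fatou's lemma, the upper limit of the
integral as $k\to\infty$ is at most $\int_Qw_i$. This proves \eqref{sparse}.
\end{proof}

The end of the next proof uses determinants, as in Volberg's treatment of
$A_{p,\infty}$ \cite{V}.

\begin{lemma}\label{toA}
If $W$ is doubling, $r_W>1$, and \eqref{C} holds for all $i$, then
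$W\in A_{p,\infty}$.
\end{lemma}

\begin{proof}
Fix $i$, $r\in(1,r_W)$, and $Q_0\in\D$. Let $\T$ consist of the dyadic subcubes
of $Q_0$ down to some generation. Let $\PP$ be the principal cubes of
$t_Q:=|Q|/\sigma_i(Q)$ on $\T$. The family $v_T:=t_T^{1/p}\mu_{i,T}$,
$T\in\PP$, is $i$-admissible, and $\nu_T(v_T)=|T|$. By \eqref{C}, H\"older's
inequality, and \eqref{rh},
\[
\sum_{T\in\PP}|T|\lesssim Y(v)
\le|Q_0|^{1/r'}\Bigg[\sum_{T\in\PP}\int_T\rho_x(v_T)^r\,dx\Bigg]^{1/r}
\lesssim|Q_0|^{1/r'}\Bigg[\sum_{T\in\PP}|T|\Bigg]^{1/r}.
\]
Hence $\sum_{T\in\PP}|T|\lesssim|Q_0|$.

By doubling, $t_T$ is at most a constant times the value of $t$ on the dyadic
parent of $T$. Thus $t_T\lesssim t_{\widehat T}$, and
$\log_+(t_Q/t_{Q_0})\lesssim\sum_{T\in\PP}\one_T(x)$ for $x\in Q\in\T$. Let the
last generation tend to infinity. By \eqref{leb} and Fatou's lemma,
\begin{equation}\label{logw}
\fint_{Q_0}\log_+\frac{\sigma_i(Q_0)}{|Q_0|\,w_i(x)}\,dx\lesssim1.
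\end{equation}

For any invertible matrix $A$, Gram--Schmidt orthogonalization of its columns
gives $|\det A|=\prod_i\min\{|Av|:v\in E_i,\ \xi_i(v)=1\}$. Therefore
$B(x):=W^{1/p}(x)A_{Q_0}^{-1}$ satisfies
\[
|\det B(x)|^{-p}\sim\prod_{i=1}^m\frac{\sigma_i(Q_0)}{|Q_0|\,w_i(x)}.
\]
Moreover, $\|B^{-1}\|\le\|B\|^{m-1}/|\det B|$ and
$\fint_{Q_0}\|B\|^p\lesssim1$. Together with \eqref{logw}, these give
$\fint_{Q_0}\log_+\|A_{Q_0}W^{-1/p}\|\lesssim1$.

An arbitrary cube $Q$ is covered by boundedly many dyadic cubes $R$ of
comparable size, and doubling gives $\|A_QA_R^{-1}\|\lesssim1$ for these. So
the same estimate holds on $Q$, and \eqref{log} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(ii) Suppose that $\beta_W<\gamma$ and $W\in\Delta_p$. By Proposition
\ref{atoms}, atomic sums belong to $\HW$ with the required bound. If $f\in\HW$
is $E_i$-valued, Proposition \ref{step} gives an atomic sum $g$ such that $f-g$
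is $E_{i+1}$-valued. Both $\|f-g\|_{\HW}^p$ and the sum of the $p$th powers of
the coefficients are $\lesssim\|f\|_{\HW}^p$. Applying this for $i=1,\dots,m$
decomposes any $f\in\HW$. Conversely, $\AC(\infty,s)$ implies $\beta_W<\gamma$
by Proposition \ref{atoms}. It implies $W\in\Delta_p$ by Proposition \ref{carl}
and Lemma \ref{toS}.

(iii) Sufficiency follows from (ii) and Lemma \ref{ainf}. Necessity follows
from Propositions \ref{atoms} and \ref{carl} and Lemmas \ref{toA} and
\ref{ainf}.

(i) Under the stated conditions, Lemma \ref{ainf} and (ii) give
$\AC(\infty,s)$. Every $(p,\infty,s)_W$-atom is a $(p,q,s)_W$-atom, and the
latter are uniformly bounded in $\HW$ by Proposition \ref{atoms}. So
$\AC(q,s)$ holds.

Conversely, assume $\AC(q,s)$. Proposition \ref{atoms} gives $\beta_W<\gamma$
and $q>pr_W'$; in particular, $r_W>1$. By \eqref{split}, a $(p,q,s)_W$-atom is
a sum of $m$ functions $g_jv_j$, each of quasi-norm $\lesssim1$ in $\HW$. Apply
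Proposition \ref{step} to $g_jv_j$ with $E=\mathbb Cv_j$. Here $C_0=1$ and
$\xi$ is injective, so we obtain a decomposition of $g_jv_j$ itself into
$(p,\infty,s)_W$-atoms, with uniformly bounded coefficients in $\ell^p$. Hence
$\AC(\infty,s)$ holds, and (iii) gives the remaining conditions.

Convergence in $\HW$ was shown after \eqref{emb}. Independence of $N$ follows
because neither the atoms nor the conditions involve $N$.
\end{proof}

\section{Finite Atomic Characterization}\label{s5}

Let $H^{p,q,s}_{W,\mathrm{fin}}$ be the linear span of the $(p,q,s)_W$-atoms,
and let $\|f\|_{\mathrm{fin}}^p$ be the infimum of $\sum|\lambda_k|^p$ over all
finite atomic representations of $f$. For $W\in A_p$,
\cite[Theorem 4.2]{BCYY} proves that $\|f\|_{\mathrm{fin}}\sim\|f\|_{\HW}$ when
$q=\infty$ and $f$ is continuous. The case $q<\infty$ is posed as a question in
\cite[Remark 4.5(iii)]{BCYY}. The unweighted prototype is due to Meda,
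Sj\"ogren, and Vallarino \cite{MSV}.

\begin{theorem}\label{finite}
Let $p\in(0,1]$, $q\in[1,\infty]$, and $N\ge s$, and suppose that $\AC(q,s)$
holds. Then $\|f\|_{\mathrm{fin}}\sim\|f\|_{\HW}$ for all
$f\in H^{p,q,s}_{W,\mathrm{fin}}$ if $q<\infty$, and for all continuous
$f\in H^{p,\infty,s}_{W,\mathrm{fin}}$ if $q=\infty$.
\end{theorem}

\begin{proof}
Only the bound $\|f\|_{\mathrm{fin}}\lesssim\|f\|_{\HW}$ needs proof. Fix
$\beta\in(\beta_W,\gamma)$. By Theorem \ref{main}, $\AC(\infty,s)$ holds. Write
$f=\sum_j\lambda_ja_j$ with $(p,\infty,s)_W$-atoms and
$\sum|\lambda_j|^p\lesssim\|f\|_{\HW}^p$. We use the kernels of Section
\ref{s3}.

The functions $f-\Phi^{K+1}*f$, $K\ge0$, are supported in a fixed cube, have
vanishing moments up to order $s$, and tend to $0$ in $L^q$. The function
$\Phi^{-K}*f$ has the same vanishing moments, is supported in a cube of edge
length $C_f2^K$ centered at the origin, and is bounded by $C_f2^{-K(n+s+1)}$.
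Hence $\|\Phi^{-K}*f\|_{\mathrm{fin}}^p\le C_f2^{K(\beta-\gamma)}$. It
therefore suffices to show, uniformly in $K$, that
\begin{equation}\label{last}
\|\Phi^{K+1}*f-\Phi^{-K}*f\|_{\mathrm{fin}}\lesssim\|f\|_{\HW}.
\end{equation}

Fix $K$. Choose a ball $B$ so large that
$d:=\operatorname{dist}(\cdot,\R\setminus B)$ exceeds $4\cdot2^K$ on the
supports of $\theta^k*f$ for $|k|\le K$. Define
\[
\Pi g:=\sum_{|k|\le K}\psi^k*\big(\one_{\{d>4\cdot2^{-k}\}}\,\theta^k*g\big).
\]
Then $\Pi f=\Phi^{K+1}*f-\Phi^{-K}*f$. For every $g\in\HW$, the function
$\Pi g$ is supported in $B$ and has vanishing moments up to order $s$. By
\eqref{emb}, $\|\Pi g\|_{L^\infty}\le C_{K,B}\|g\|_{\HW}$. Thus
$\|\Pi g\|_{\mathrm{fin}}\le C'_{K,B}\|g\|_{\HW}$.

We claim that $\|\Pi a\|_{\mathrm{fin}}\lesssim1$ for every
$(p,\infty,s)_W$-atom $a$, uniformly in $K$ and $B$. By \eqref{split}, we may
assume $a=gv$ on a cube $I$, with $|g|\le1$ and $\nu_I(v)\le1$. The sum of the
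terms of $\Pi g$ with $2^{-k}\le l(I)$ is supported in $5I$. It is uniformly
bounded by Lemma \ref{tele}, applied with the Lipschitz functions $0$ and $d$.
A term with $2^{-k}>l(I)$ is supported in the cube of center $c_I$ and edge
length $5\cdot2^{-k}$. By the cancellation of $g$, it is
$\lesssim[2^kl(I)]^{n+s+1}$. All these pieces have vanishing moments up to
order $s$, so
\[
\|\Pi a\|_{\mathrm{fin}}^p
\lesssim1+\sum_{2^{-k}>l(I)}[2^kl(I)]^{\gamma-\beta}\lesssim1.
\]

Consequently, for every $L$,
\[
\|\Pi f\|_{\mathrm{fin}}^p\le C\sum_{j\le L}|\lambda_j|^p
+(C'_{K,B})^p\Bigg\|\sum_{j>L}\lambda_ja_j\Bigg\|_{\HW}^p.
\]
Letting $L\to\infty$ proves \eqref{last}.
\end{proof}

\begin{remark}
Let $q<\infty$, and suppose that $W$, $q$, and $s$ satisfy the conditions in
Theorem \ref{main}(i). Let $T$ be a linear operator from
$H^{p,q,s}_{W,\mathrm{fin}}$ into a $p$-Banach space that is uniformly bounded
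on $(p,q,s)_W$-atoms. By Theorem \ref{finite} and density, $T$ has a unique
bounded extension to $\HW$, and this extension agrees with $T$ on every atom.
For $q=\infty$, continuity cannot be dropped from Theorem \ref{finite}, even
when $W\equiv1$; see \cite{Bow,MSV}.
\end{remark}

\end{document}
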